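\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\dL}{\Delta_L}
\newcommand{\dF}{\Delta_F}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\EG}{{\boldsymbol\Gamma}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Canonical products and the $S$-matrix]{Canonical products and comparison of determinants on Euclidean surfaces with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

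\begin{document}

\begin{abstract}
We give a short proof of the formula of Hillairet and Kokotov which compares the $\zeta$-regularized determinants of a regular self-adjoint Laplacian and of the Friedrichs Laplacian on a Euclidean surface with conical singularities. All the properties of the $S$-matrix that we need come from one elementary identity. They show that the secular determinant is a quotient of two canonical products and behaves like a power at $-\infty$. The formula is then read from two Laurent coefficients of one integral over the positive half-line.
\end{abstract}

\maketitle

\section{Introduction}

The determinant of the Laplacian is a global spectral invariant of a surface, and flat surfaces with conical points are among the few for which it can be computed. On such a surface the Laplacian has many self-adjoint extensions. Explicit computations mostly concern the Friedrichs extension, so it is natural to ask how the determinant changes when another one is chosen.

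Loya, McDonald and Park \cite{LMP} studied this question on conical manifolds by surgery, and Kirsten, Loya and Park \cite{KLP} by contour integration of a secular equation. For a Euclidean surface with conical singularities (E.s.c.s.), Hillairet and Kokotov \cite{HK} expressed the answer through a finite matrix $S(\la)$, the $S$-matrix of the surface. Their method was carried over to spinors by Kokotov and Korikov \cite{KK}. More recently, Liou \cite{Liou} obtained a version in terms of Weyl functions for radial conic metrics with angles in $2\pi\Z$, under a zeta-regularity hypothesis.

The proof in \cite{HK} starts from the Krein formula and a block decomposition of the boundary condition. A heat kernel parametrix gives the behavior of $S$ and of its derivative at $-\infty$. The difference of the zeta functions is then written as a contour integral of the derivative of a complex spectral shift function. This integral is collapsed on a cut and split into several pieces, each of which is continued separately.

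Our aim is a simpler proof of the main theorem of \cite{HK}, which we now state. The terms are defined in sections \ref{sec:setting} and \ref{sec:S}.

\begin{theorem}[Hillairet--Kokotov]\label{thm:main}
Let $X$ be a compact E.s.c.s.\ with Friedrichs Laplacian $\dF$, and let $\dL$ be a regular self-adjoint extension, given by matrices $P$ and $Q$. Put
\[
D(\la)=\det(P+QS(\la)),\qquad d=\dim\ker(P+QS(0)).
\]
There are constants $\alpha_0$ and $\Gamma$ such that
\[
\ln D(-t)=\alpha_0\ln t+\Gamma+o(1),\qquad t\to+\infty .
\]
The limit $D^*(0)=\lim_{\la\to0}(-\la)^{-d}D(\la)$ exists and is not zero, the modified determinant of $\dL$ is well defined, and
\[
{\det}^*_\zeta(\dL)=e^{-\Gamma}\,D^*(0)\,{\det}^*_\zeta(\dF).
\]
\end{theorem}

Like \cite{HK}, we compare the two resolvents and use the behavior of $D$ at $-\infty$. The proof becomes short for two reasons. First, we write $D$ as a quotient of canonical products, so that the difference of the zeta functions is a Mellin transform of $\ln D$ itself. This removes the contours, the cuts and the spectral shift function. It also removes the need to differentiate any asymptotic expansion: the leading term of $D$ and a power saving in the error are enough. Second, everything we need about $S$ follows by inserting suitable functions in the single identity \eqref{eq:key}. This replaces the parametrix and the block decomposition. It also settles two points that are left implicit in the arXiv version of \cite{HK}: the expansion of $D$ at $-\infty$ has a nonzero term, and $d=\dim\ker\dL-\dim\ker\dF$.

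The tools are not new. The trace identity \eqref{eq:trace} is that of \cite{HK}. It has counterparts in Forman's work on boundary problems \cite{Forman} and in the theory of boundary triples \cite{DM,MN}, where $G$ and $S$ below are called the $\gamma$-field and the Weyl function. Cutting off a model solution is a standard device at conical points \cite{NP}. The link between a regularized product and the constant term in the expansion of a canonical product goes back to Voros \cite{Voros} and Friedlander \cite{Fried}; see also \cite{QHS,HL}, and \cite{Scott} for relative determinants. Lemma \ref{lem:mellin} is a relative form of this link, and we prove it in full. The only facts we quote are the background recalled in section \ref{sec:setting}, which is already needed to state the theorem, and the expansions of Macdonald functions.

\subsection*{Organization of the paper}
Section \ref{sec:setting} describes the self-adjoint extensions and their determinants. In section \ref{sec:S} we define the $S$-matrix and study it at $-\infty$ and at $0$. In section \ref{sec:det} we factorize $D$, prove Theorem \ref{thm:main} and work out an example.

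\section{Laplacians on Euclidean surfaces with conical singularities}\label{sec:setting}

\subsection{Self-adjoint extensions}
Let $X$ be a compact connected E.s.c.s., and let $X_0$ be the complement of its conical points. Near a conical point $p$ of angle $\theta_p$ we use polar coordinates $(r,\theta)$, and we fix a smooth cut-off function $\chi_p(r)$ equal to $1$ for small $r$. The supports of the $\chi_p$ are taken small and disjoint. Let $\Delta$ be the closure of the nonnegative Laplacian on $C_0^\infty(X_0)$, and let $\cD=\dom\Delta^*$ with the graph norm.

An \emph{index} is a pair $(p,\nu)$ with $\nu\in\frac{2\pi}{\theta_p}\Z$ and $|\nu|<1$. We usually omit $p$, so that there is one index $0$ for each conical point. Let $n$ be the number of indices and $(e_\nu)$ the standard basis of $\C^n$. Put
\[
\phi_0^+=C_0\chi_p,\qquad \phi_0^-=C_0\chi_p\ln r,\qquad
\phi_\nu^\pm=C_\nu\chi_p\,r^{\pm|\nu|}e^{i\nu\theta}\quad(\nu\ne0).
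\]
The positive normalization constants $C_\nu$ may be chosen freely. Each $u\in\cD$ has a unique decomposition (see \cite{Mooers,NP} or \cite[\S3.2]{Kok})
\[
u=u_0+\sum_\nu\big(a_\nu^+\phi_\nu^++a_\nu^-\phi_\nu^-\big),\qquad u_0\in\dom\Delta .
\]
We write $A^\pm u=(a^\pm_\nu)_\nu$. The map $(A^-,A^+):\cD\to\C^{2n}$ is onto, and it is continuous because its kernel is closed. If $v\in\cD$ has coefficients $b^\pm_\nu$, Green's formula reads
\begin{equation}\label{eq:green}
\langle\Delta^*u,v\rangle-\langle u,\Delta^*v\rangle
=\sum_\nu\omega_\nu\big(a_\nu^+\overline{b_\nu^-}-a_\nu^-\overline{b_\nu^+}\big),
\end{equation}
where $\omega_0=-\theta_pC_0^2$ and $\omega_\nu=2|\nu|\theta_pC_\nu^2>0$ for $\nu\neq0$.

The Friedrichs extension $\dF$ is the restriction of $\Delta^*$ to $\ker A^-$. Any self-adjoint extension $\dL$ is the restriction of $\Delta^*$ to the kernel of
\[
B=PA^-+QA^+
\]
for suitable $n\times n$ matrices $P$ and $Q$. We denote the resolvents by $R_F(z)=(\dF-z)^{-1}$ and $R_L(z)=(\dL-z)^{-1}$.

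\begin{defn}
The extension $\dL$ is \emph{regular} if $a_0^-=0$ at every conical point for every $u\in\dom\dL$.
\end{defn}

From now on $\dL$ is regular. This has two consequences.

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item We have $Qe_0=0$ for every index $0$, and $B$ vanishes on constant functions.
\item If $Pa+Qb=0$, then $a_0=0$ for every index $0$, and $\sum_{\nu\ne0}\omega_\nu\Im(b_\nu\overline{a_\nu})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:green} and regularity, $\phi_0^+$ and $1$ lie in $\dom\dL^*=\ker B$. This is (1). For (2), choose $u$ with $A^-u=a$ and $A^+u=b$. Then $u\in\dom\dL$, so $a_0=0$ and \eqref{eq:green} vanishes for $v=u$.
\end{proof}

\subsection{Regularized determinants}
Let $H$ be self-adjoint and bounded below, with discrete spectrum $(h_j)$ repeated according to multiplicity. For $\la\notin\spec H$ put
\[
\zeta(s,H-\la)=\sum_j(h_j-\la)^{-s},\qquad
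{\det}_\zeta(H-\la)=\exp\big(-\zeta'(0,H-\la)\big),
\]
provided that the series converges for large $\Re s$ and continues analytically to $s=0$. All but finitely many of the powers are taken with the principal branch. The choice for the others changes $\zeta'(0)$ by an element of $2\pi i\Z$ and does not affect the determinant. As in \cite{HK}, the \emph{modified determinant} is
\[
{\det}_\zeta^*(H)=\lim_{\la\to0}(-\la)^{-\dim\ker H}\,{\det}_\zeta(H-\la).
\]

The operator $\dF$ is nonnegative, its spectrum $(\la_j^F)$ is discrete, and its kernel consists of the constants. Its heat trace is $\frac{\mathrm{Area}(X)}{4\pi t}+\mathrm{const}+O(t^\infty)$ as $t\to0$ (see \cite{Cheeger} and \cite[\S3.2]{Kok}). In the usual way it follows that $\zeta(s,\dF-\la)$ converges absolutely for $\Re s>1$, that it continues to $\C$ with a single pole at $s=1$, and that ${\det}^*_\zeta(\dF)$ exists. Nothing of this kind is assumed about $\dL$.

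\section{The $S$-matrix}\label{sec:S}

\subsection{The basic identity}
Let $z\notin\spec\dF$. The map $A^-:\ker(\Delta^*-z)\to\C^n$ is injective, since its kernel is $\ker(\dF-z)$. It is also onto: for any $w\in\cD$, the function $w-R_F(z)(\Delta^*-z)w$ belongs to $\ker(\Delta^*-z)$ and has the same image under $A^-$ as $w$. Its inverse $G(z):\C^n\to\cD$ thus satisfies
\begin{equation}\label{eq:key}
G(z)A^-w=w-R_F(z)(\Delta^*-z)w\qquad\text{for all }w\in\cD .
\end{equation}

\begin{defn}
The \emph{$S$-matrix} of $X$ is $S(z)=A^+G(z)$. We put
\[
M(z)=BG(z)=P+QS(z),\qquad D(z)=\det M(z).
\]
\end{defn}

Applying $B$ to \eqref{eq:key} gives
\begin{equation}\label{eq:keyB}
M(z)A^-w=Bw-BR_F(z)(\Delta^*-z)w .
\end{equation}
The choice $w=\phi^-_\nu$ shows that $G$ and $M$ are meromorphic on $\C$, with poles only in $\spec\dF$. The choice $w=G(z')a$ gives $G(z)-G(z')=(z-z')R_F(z)G(z')$. Hence, with a dot for $d/dz$,
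\begin{equation}\label{eq:Mdot}
\dot M=BR_FG .
\end{equation}
Note also that $G(z)$ maps $\ker M(z)$ bijectively onto $\ker(\dL-z)$. So, outside $\spec\dF$, the zeros of $D$ are exactly the eigenvalues of $\dL$.

\subsection{Behavior at $-\infty$}
We denote Euler's gamma function by $\EG$, and we put
\[
c_0=0,\qquad c_\nu=\frac{\EG(1-|\nu|)}{4^{|\nu|}\,\EG(1+|\nu|)}>0\quad(\nu\neq0),
\]
\[
Z(t)=\diag\big(-c_\nu t^{|\nu|}\big),\qquad D_\infty(t)=\det\big(P+QZ(t)\big).
\]
The function $D_\infty$ is a finite linear combination of nonnegative powers of $t$, taken with the principal branch.

\begin{prop}\label{prop:infty}
The function $D_\infty$ is not identically zero. If $e^\Gamma t^{\alpha_0}$ is its term of highest degree, then there is $\beta\in(0,1]$ such that
\[
D(z)=e^\Gamma(-z)^{\alpha_0}\big(1+O(|z|^{-\beta})\big)\qquad\text{as }z\to\infty,\ \Re z\le-1 .
\]
\end{prop}

\begin{proof}
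Suppose that $(P+QZ(i))a=0$. Lemma \ref{lem:reg}(2) gives $a_0=0$ for every index $0$, and
\[
\sum_{\nu\neq0}\omega_\nu c_\nu\sin\big(\tfrac{\pi|\nu|}{2}\big)|a_\nu|^2=0 .
\]
Thus $a=0$, and $D_\infty(i)\neq0$.

Now let $\Re z\le -1$ and $\kappa=\sqrt{-z}$, so that $|\arg\kappa|<\pi/4$. The Macdonald functions (see \cite{Olver}) give solutions $k_\nu(r)e^{i\nu\theta}$ of $\Delta u=zu$ on the cone, where, as $r\to0$,
\begin{align*}
k_\nu(r)&=\frac{2(\kappa/2)^{|\nu|}}{\EG(|\nu|)}K_{|\nu|}(\kappa r)
=r^{-|\nu|}-c_\nu(-z)^{|\nu|}r^{|\nu|}+O(r^{2-|\nu|})\qquad(\nu\ne0),\\
k_0(r)&=-K_0(\kappa r)=\ln r+\mathrm{const}+O(r^2|\ln r|).
\end{align*}
Put $w_\nu=C_\nu\chi_pk_\nu e^{i\nu\theta}$. For fixed $z$ the remainders above are $O(r^\eta)$ with $\eta>1$, and they lose one power of $r$ per derivative. Their contribution to $w_\nu$ therefore lies in $\dom\Delta$, because cutting it off at distance $\eps$ from $p$ changes it by $O(\eps^{\eta-1})$ in the graph norm. Since $Qe_0=0$, we get for every index
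\[
A^-w_\nu=e_\nu,\qquad Bw_\nu=\big(P+QZ(-z)\big)e_\nu .
\]
The function $(\Delta^*-z)w_\nu$ is supported in the support of $\chi_p'$. There $k_\nu$ and $k_\nu'$ are exponentially small in $|\kappa|$, so $\|(\Delta^*-z)w_\nu\|_{L^2}=O(|z|^{-\infty})$. Since $\dF\ge0$, the operators $R_F(z):L^2\to\cD$ are uniformly bounded for $\Re z\le-1$. Taking $w=w_\nu$ in \eqref{eq:keyB} we obtain
\[
M(z)=P+QZ(-z)+O(|z|^{-\infty}).
\]
The entries of $Z$ grow polynomially, so $D(z)=D_\infty(-z)+O(|z|^{-\infty})$, and the claim follows.
\end{proof}

\subsection{Behavior at $0$}

\begin{prop}\label{prop:zero}
The matrix $M$ is holomorphic at $0$, and $\dim\ker\dL=1+\dim\ker M(0)$.
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection on the constants. Then $R_F(z)=-z^{-1}\Pi+R^\circ(z)$, where $R^\circ(z):L^2\to\dom\dF$ is holomorphic at $0$ and $\dF R^\circ(0)=1-\Pi$. Since $B\Pi=0$, we may replace $R_F$ by $R^\circ$ in \eqref{eq:keyB}. So $M$ is holomorphic at $0$, and
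\[
M(0)A^-w=Bu,\qquad\text{where }u=w-R^\circ(0)\Delta^*w .
\]
If $w\in\ker\dL$, then $u=w$ and $A^-w\in\ker M(0)$. Conversely, suppose that $A^-w\in\ker M(0)$. Then $u\in\dom\dL$, $A^-u=A^-w$, and $\dL u=\Pi\Delta^*w$ is a constant. This constant lies both in the range and in the kernel of $\dL$, so it is zero. Hence $A^-$ maps $\ker\dL$ onto $\ker M(0)$. The kernel of this map is $\ker\dF$, which has dimension $1$.
\end{proof}

\begin{remk}
In Theorem \ref{thm:main}, $P+QS(0)$ stands for $M(0)$. In \cite{HK} the entries of $S$ that carry an index $0$ are discarded before setting $\la=0$. This gives the same kernel: by Lemma \ref{lem:reg}, the rows of index $0$ are annihilated by $Q$, and the vectors in either kernel have no component of index $0$.
\end{remk}

\section{Canonical products and relative determinants}\label{sec:det}

\subsection{Factorization of $D$}
Let $E(w)=(1+w)e^{-w}$ be the Weierstrass factor of genus one.

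\begin{prop}\label{prop:product}
The operator $\dL$ is bounded below and has discrete spectrum $(\la_j^L)$, with $\sum_j(1+|\la_j^L|)^{-\sigma}<\infty$ for all $\sigma>1$. For each $\la\notin\spec\dL\cup\spec\dF$ there is $c\in\C$ such that, as meromorphic functions of $t$,
\begin{equation}\label{eq:product}
D(\la-t)=D(\la)\,e^{ct}\,\frac{\prod_jE\big(t/(\la_j^L-\la)\big)}{\prod_jE\big(t/(\la_j^F-\la)\big)} .
\end{equation}
\end{prop}

\begin{proof}
Let $z$ lie outside both spectra. Taking $w=R_L(z)f$ in \eqref{eq:key} and \eqref{eq:keyB} gives
\[
R_L-R_F=GA^-R_L,\qquad MA^-R_L=-BR_F .
\]
In particular $R_L-R_F$ has finite rank. So $R_L$, like $R_F$, belongs to every Schatten class of order $\sigma>1$. By Proposition \ref{prop:infty}, $D$ has no large negative zero, so $\dL$ is bounded below.

By cyclicity of the trace and \eqref{eq:Mdot},
\begin{equation}\label{eq:trace}
\Tr(R_L-R_F)=\Tr(A^-R_LG)=-\Tr(M^{-1}BR_FG)=-\Tr(M^{-1}\dot M)=-\dot D/D .
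\end{equation}
For each of the two resolvents, $R(z)-R(\la)=(z-\la)R(z)R(\la)$ is trace class, and its trace can be computed in an eigenbasis. Subtracting \eqref{eq:trace} at $\la$ from \eqref{eq:trace} at $z$, and setting $c=-\dot D(\la)/D(\la)$, we find
\[
-\frac{\dot D(z)}{D(z)}=c+\sum_j\Big(\frac1{\la_j^L-z}-\frac1{\la_j^L-\la}\Big)-\sum_j\Big(\frac1{\la_j^F-z}-\frac1{\la_j^F-\la}\Big).
\]
For $z=\la-t$, this says that the two sides of \eqref{eq:product} have the same logarithmic derivative. They also agree at $t=0$.
\end{proof}

\subsection{Zeta-regularization of a quotient of canonical products}

\begin{lem}\label{lem:mellin}
Let $(a_j)$ and $(b_j)$ be sequences of nonzero complex numbers whose real parts tend to $+\infty$, with $\sum|a_j|^{-\sigma}+\sum|b_j|^{-\sigma}<\infty$ for all $\sigma>1$. Suppose that
\[
f(t)=f(0)\,e^{ct}\,\frac{\prod_jE(t/a_j)}{\prod_jE(t/b_j)}
\quad\text{satisfies}\quad
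f(t)=e^\Gamma t^\alpha\big(1+O(t^{-\beta})\big)
\]
as $t\to+\infty$, with $0<\beta\le1$. Then $\zeta(s)=\sum a_j^{-s}-\sum b_j^{-s}$ continues holomorphically to $\Re s>-\beta$, and
\begin{equation}\label{eq:lemma}
e^{-\zeta'(0)}=e^{-\Gamma}f(0).
\end{equation}
\end{lem}

\begin{proof}
Remove a term $a$ from the first sequence and divide $f$ by $a+t$. The hypotheses still hold, with new $c$ and $\alpha$ but the same $\Gamma$, and both sides of \eqref{eq:lemma} are divided by $a$. A term $b$ of the second sequence is removed in the same way, multiplying $f$ by $b+t$. We may thus assume that all the $a_j$ and $b_j$ have positive real part.

Put $\ell(w)=\ln(1+w)-w$. For $\Re w\ge0$ we have $|\ell'(w)|\le\min(1,|w|)$, hence $|\ell(w)|\le\min(|w|,|w|^2)$. For $\Re a>0$ and $1<\Re s<2$, an integration by parts and Euler's beta integral give
\begin{equation}\label{eq:euler}
\int_0^\infty\ell(t/a)\,\frac{dt}{t^{s+1}}=-\frac1{sa}\int_0^\infty\frac{t^{1-s}}{a+t}\,dt=\frac{\pi}{s\sin\pi s}\,a^{-s}.
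\end{equation}
By the bound on $\ell$, the integral of the absolute value on the left is $O(|a|^{-\Re s})$. So \eqref{eq:euler} may be summed over each of the two sequences.

The function
\[
h(t)=ct+\sum_j\ell(t/a_j)-\sum_j\ell(t/b_j)
\]
is a continuous logarithm of $f(t)/f(0)$ on $[0,\infty)$. Therefore $h(t)=\alpha\ln t+\gamma+O(t^{-\beta})$ at infinity, for a constant $\gamma$ with $e^\gamma=e^\Gamma/f(0)$. At the origin, $h(t)=ct+O(t^2)$. For $1<\Re s<2$ we get
\begin{align*}
\frac{\pi\,\zeta(s)}{s\sin\pi s}&=\int_0^\infty\big(h(t)-ct\big)\frac{dt}{t^{s+1}}\\
&=\frac{\alpha}{s^2}+\frac\gamma s-\frac c{s-1}
+\int_0^1\big(h(t)-ct\big)\frac{dt}{t^{s+1}}
+\int_1^\infty\big(h(t)-\alpha\ln t-\gamma\big)\frac{dt}{t^{s+1}} .
\end{align*}
The last two integrals are holomorphic for $-\beta<\Re s<2$. The entire function $s\sin(\pi s)/\pi$ vanishes at $s=1$ and equals $s^2+O(s^4)$ at $s=0$. Hence $\zeta$ is holomorphic in this strip, and $\zeta(s)=\alpha+\gamma s+O(s^2)$. This proves \eqref{eq:lemma}.
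\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The expansion of $\ln D(-t)$ is contained in Proposition \ref{prop:infty}. Fix $\la\in\C$ outside both spectra. By Propositions \ref{prop:infty} and \ref{prop:product}, Lemma \ref{lem:mellin} applies to
\[
f(t)=D(\la-t),\qquad a_j=\la_j^L-\la,\qquad b_j=\la_j^F-\la .
\]
So $\zeta(s,\dL-\la)-\zeta(s,\dF-\la)$ continues holomorphically to $\Re s>-\beta$. In particular ${\det}_\zeta(\dL-\la)$ is defined, and
\begin{equation}\label{eq:all}
{\det}_\zeta(\dL-\la)=e^{-\Gamma}D(\la)\,{\det}_\zeta(\dF-\la).
\end{equation}
By Proposition \ref{prop:zero}, $\dim\ker\dL=d+1$, while $\dim\ker\dF=1$. The factorization \eqref{eq:product} then shows that $D$ vanishes at $0$ to order exactly $d$, so $D^*(0)$ exists and is not zero. Multiplying \eqref{eq:all} by $(-\la)^{-d-1}$ and letting $\la\to0$ gives the theorem. \qed

\subsection{A surface with a $4\pi$ singularity}
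Let $p$ have angle $4\pi$. Impose $\cos\vartheta\,a^-_\nu+\sin\vartheta\,a^+_\nu=0$ for the two indices $\nu=\pm\frac12$ at $p$, where $\sin\vartheta\ne0$, and $a_\nu^-=0$ for all other indices. Since $c_{\pm1/2}=1$, we have
\[
D_\infty(t)=\big(\cos\vartheta-\sqrt t\,\sin\vartheta\big)^2 ,
\]
so that $\alpha_0=1$ and $e^\Gamma=\sin^2\vartheta$. Let $\tilde S$ be the block of $S$ with indices $\pm\frac12$ at $p$. When $d=0$, Theorem \ref{thm:main} gives
\[
{\det}^*_\zeta(\dL)=\det\big(\cot\vartheta\,I_2+\tilde S(0)\big)\,{\det}^*_\zeta(\dF).
\]
This agrees with the formula found in \cite{HK} for the sphere with one angle $4\pi$ and six angles $\pi$.

\end{document}
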